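\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The structure of 4-edge-connected graphs\\ with no $K_5$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wagner described the graphs that exclude either one of the two Kuratowski graphs as a minor. DeVos and Malekian found the corresponding description for $K_{3,3}$ immersions.

We treat $K_5$ immersions, in all graphs with no edge-cut of size three. The graphs with no such immersion are assembled, along cuts of size at most five, from graphs of bounded order and the members of one infinite family: three doubled paths joined by an ordered matching, with a cap of bounded order at each end. For Eulerian graphs the only pieces are the graphs on at most four vertices and $K_{2,3}$ with its edges doubled.
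\end{abstract}

\section{Introduction}

Graphs here are finite and loopless, and parallel edges are allowed. The model for our results is the following theorem on minors.

\begin{theorem}[Wagner \cite{Wag}]
A graph has no $K_5$ minor if and only if it can be built by clique-sums of order at most three from planar graphs and $V_8$.
\end{theorem}

We say that $G$ \emph{immerses} $H$, and write $G\succ H$, if the vertices of $H$ can be represented by distinct vertices of $G$ (the \emph{terminals}) and the edges of $H$ by edge-disjoint paths between the corresponding terminals. It makes no difference if we allow trails in place of paths. For $X\subseteq V=V(G)$, we write $\delta(X)$ for the set of edges between $X$ and $V\setminus X$, we put $d(X)=|\delta(X)|$, and $G.X$ is the graph in which $X$ has been identified to one vertex. A graph is \emph{internally $k$-edge-connected} if $d(X)\ge k$ for every $X$ with $|X|,|V\setminus X|\ge2$. To \emph{double} a graph is to replace each edge by two parallel edges.

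Rough structure theorems for an excluded immersion are due to DeVos, McDonald, Mohar and Scheide \cite{DMMS}, to Wollan \cite{Wol}, and, for graphs with no edge-cut of size three, to Liu \cite{Liu}. Giannopoulou, Kami\'nski and Thilikos \cite{GKT} proved one for graphs that immerse neither Kuratowski graph. The structures in these theorems do not themselves rule out the immersion. Theorems that work in both directions are known only for a few small graphs, among them $W_4$ \cite{DMW4} and $K_{3,3}$. For the latter, DeVos and Malekian \cite{DM} showed that after some reductions every large example is either planar and cubic, or is swept out by a nested sequence of 4-edge-cuts (see also Dvo\v r\'ak and Hru\v ska \cite{DH}). In \cite{DMsplit} they name $K_5$ as a further goal, and that is our subject.

Small cuts are easily dealt with. Deleting a cut-edge does not affect the presence of a $K_5$ immersion. Neither does separating a 2-edge-connected graph along a 2-edge-cut and replacing the cut by one edge on each side. In this way a graph with no edge-cut of size three falls into 4-edge-connected pieces.

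If $d(X)=k$ and $|X|,|V\setminus X|\ge 2$, we call $G$ a \emph{$k$-edge-sum} of $G.X$ and $G.(V\setminus X)$. Suppose $k\le5$. A cut with two terminals of a $K_5$ immersion on one side and three on the other has at least six edges, so if $G\succ K_5$ then one of the summands immerses $K_5$. When $G$ is 4-edge-connected the converse also holds, since $G$ immerses both summands by Lemma \ref{small}. It therefore suffices to study graphs that are 4-edge-connected and internally 6-edge-connected. We call these \emph{basic}.

In a basic graph no cut obstructs a $K_5$ immersion, whichever five terminals we choose. There are nevertheless arbitrarily large basic graphs without one.

\begin{definition}\label{ladder}
A \emph{ladder} with roots $p,q$ consists of three internally disjoint doubled $p$--$q$ paths, the \emph{rails}, together with a matching whose edges are the \emph{rungs}. Each rung joins internal vertices of two different rails, and the rungs have a linear order that agrees with the order of their ends along every rail. A rail need not have internal vertices.

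A graph is a \emph{capped ladder} with \emph{caps} $U,W$ if $U$ and $W$ are disjoint nonempty vertex sets, and identifying them to $p$ and $q$ produces a ladder.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[double,double distance=2pt] (0,0)--(1.5,1)--(4.5,1)--(7.5,0);
\draw[double,double distance=2pt] (0,0)--(7.5,0);
\draw[double,double distance=2pt] (0,0)--(3,-1)--(6,-1)--(7.5,0);
\draw (1.5,1)--(1.5,0) (4.5,1)--(4.5,0) (3,0)--(3,-1) (6,0)--(6,-1);
\foreach \x/\y in {1.5/1,4.5/1,1.5/0,3/0,4.5/0,6/0,3/-1,6/-1}
  \draw[fill=white] (\x,\y) circle (3.5pt);
\node[draw,circle,fill=white] at (0,0) {$U$};
\node[draw,circle,fill=white] at (7.5,0) {$W$};
\end{tikzpicture}
\caption{A capped ladder}
\end{figure}

In Section \ref{statement} we say when a cap is \emph{tame}. This depends only on the cap and the three pairs of edges leaving it, and a single vertex is always tame.

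\begin{theorem}\label{main}
There is an integer $N$ with the following property. A basic graph with at least $N$ vertices has no $K_5$ immersion if and only if it is a capped ladder whose two caps are tame and have fewer than $N$ vertices each.
\end{theorem}

For Eulerian graphs the answer is completely explicit. As in Wagner's theorem, there is a single sporadic graph.

\begin{theorem}\label{euler}
A $4$-edge-connected Eulerian graph has no $K_5$ immersion if and only if it can be built by $4$-edge-sums from graphs with at most four vertices and copies of the doubled $K_{2,3}$.
\end{theorem}

We fall short of a full counterpart of \cite{DM} in two ways. We do not treat graphs with 3-edge-cuts. Also, outside the Eulerian case we neither compute $N$ nor list the small basic graphs and the tame caps. These two lists are finite once edge multiplicities are truncated at ten, which affects none of the immersions involved.

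Our plan is taken from \cite{DM}: we prove a rooted theorem and then apply it across small cuts. The rooted theorem, a characterization of ladders, occupies Section \ref{forks}. Its proof deletes an edge or splits off a vertex of degree four, in the manner of the splitter theorems in \cite{DMsplit,DK}. Section \ref{k5} proves Theorems \ref{main} and \ref{euler}.

\section{Forbidding forks}\label{forks}

We first show that a set with at most five boundary edges behaves like a vertex.

\begin{lemma}\label{small}
Let $X$ be a nonempty vertex set with $d(X)\le5$, and suppose $d(Y)\ge4$ for all nonempty $Y\subseteq X$.
\begin{enumerate}[label=(\arabic*)]
\item Some $x\in X$ is joined to $V\setminus X$ by $d(X)$ edge-disjoint paths.
\item $G[X]$ has two edge-disjoint spanning trees.
\item If $d(X)=4$ and $f$ is an edge (or an added loop) with an end in $X$, then some $x\in X$ is joined to $V\setminus X$ by four edge-disjoint trails, one of which uses $f$.
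\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then by Menger's Theorem $d(X)=5$ and $X$ is covered by subsets $Y$ with $d(Y)=4$. Take such a cover of least total size. If two members $Y,Y'$ intersect, then $d(Y\setminus Y')+d(Y'\setminus Y)\le 8$, so $Y$ can be replaced by $Y\setminus Y'$. Hence the cover is a partition. But then $d(X)$ is even, a contradiction.

A partition of $X$ into $r$ parts has at least $\lceil(4r-5)/2\rceil=2r-2$ edges between its parts. So (2) follows from the tree packing theorem of Nash-Williams and Tutte \cite{NW,Tut}.

For (3) we may assume that $f$ lies inside $X$. Let $x$ be an end of $f$. If some path from $x$ to $V\setminus X$ begins with $f$, augment it to a flow of value four. Augmenting paths do not return to $x$, so this flow still uses $f$. Otherwise $f$ is a loop, or it leads into a component of $G[X]-x$ all of whose (at least four) boundary edges end at $x$. Then $f$ lies on a cycle through $x$ that is edge-disjoint from every path from $x$ to $V\setminus X$. Add this cycle to one of four such paths.
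\end{proof}

By (1), edge-disjoint trails in $G.X$ \emph{lift} to edge-disjoint trails in $G$, with $x$ playing the part of the identified vertex.

\begin{definition}
A \emph{segment of width $a$} is a graph with two roots $p,q$, both of degree $a$, such that
\begin{itemize}
\item $d(X)\ge4$ for every nonempty set $X$ of \emph{inner} (non-root) vertices, and
\item there are $a$ edge-disjoint $p$--$q$ trails.
\end{itemize}
Such a family of trails is a \emph{linkage}, and its members are \emph{strands}. Two trails \emph{meet} if they share an inner vertex. Two linkages are \emph{parallel} if they match the edges at $p$ to the edges at $q$ in the same way. A nonempty set $X$ of inner vertices is \emph{small} if $d(X)\le5$. The segment is \emph{reduced} if every small set is a single vertex.
\end{definition}

Our inductions use the following operation. Let $G$ be a reduced segment with an inner vertex. Suppose it has a linkage consisting of paths, with no inner vertex on three of them. If some inner vertex $y$ has degree four, split its edges off in two pairs so that the linkage survives, delete $y$, and call the new edges $f_1,f_2$. (If one of these is a loop we remember it, but ignore it when applying induction.) Otherwise all inner vertices have degree at least five, so some edge $e$ is on no strand, and we delete $e$. Both ends of $e$ are inner. In either case we call the resulting graph $G'$ a \emph{predecessor} of $G$.

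\begin{observation}
A predecessor is a segment.
\end{observation}

\begin{proof}
This is clear if an edge was deleted. If $y$ was split off, let $X$ be a nonempty set of inner vertices of $G'$. Either $d_{G'}(X)=d_G(X)$, or some $f_i$ lies inside $X$. In the second case $d_{G'}(X)\ge d_G(X\cup\{y\})-2\ge4$.
\end{proof}

\begin{lemma}\label{meet}
Let $\mathcal L$ be a linkage of a segment $G$, and suppose that some component of $G-\{p,q\}$ is visited by at least three strands. Then a linkage parallel to $\mathcal L$ has one of the following:
\begin{enumerate}[label=(\alph*)]
\item three strands $S_1,S_2,S_3$ such that $S_2$ meets both $S_1$ and $S_3$;
\item four strands $S_1,\dots,S_4$ such that $S_1$ meets $S_2$, $S_3$ meets $S_4$, and $S_2$ is joined to $S_3$ by a path in $G-\{p,q\}$ that uses no edge of the linkage.
\end{enumerate}
\end{lemma}

We call the path in (b) a \emph{connector}.

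\begin{proof}
We use induction on the number of edges. Both outcomes lift after a small set is identified, so we may assume that $G$ is reduced. We may also assume that the strands of $\mathcal L$ are paths, and that no inner vertex is on three of them. Let $G'$ be a predecessor. By induction we may assume that every component $K$ of $G'-\{p,q\}$ is visited by at most two strands. Then it is visited by exactly two, and $d(K)=4$. By Lemma \ref{small}(1) we can reroute these two strands inside $K$, keeping their ends, so that they meet.

If $G'=G-e$, then $e$ joins two of these components. Extending $e$ within each of them until it first reaches a strand gives (b).

Suppose instead that $y$ was split off. Divide $E(G')$ into \emph{pieces}: the edges incident with a component $K$ form one piece, and each edge $pq$ is a piece by itself. By hypothesis $f_1$ and $f_2$ lie in different pieces, which together carry at least three strands. By Lemma \ref{small}(3) the rerouting can be done so that $f_1$ and $f_2$ are both used. In $G$, the strands of these two pieces are then connected under the relation of meeting. This gives (a).
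\end{proof}

The next lemma relies on the following result.

\begin{theorem}[Okamura \cite{Oka}]\label{okamura}
Any three pairs of vertices in a $3$-edge-connected graph can be joined by three edge-disjoint paths.
\end{theorem}

\begin{lemma}\label{cross}
Let $X$ be a vertex set with $\delta(X)=\{s_1,s_2,t_1,t_2,u,v\}$, and suppose $d(Y)\ge4$ for all nonempty $Y\subseteq X$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are three edge-disjoint trails through $X$, of which two join $\{s_1,s_2\}$ to $\{t_1,t_2\}$, while the third joins $u$ to $v$ and shares a vertex of $X$ with one of the first two.
\item $X$ has a partition into two sets with at most two edges between them, one incident with $s_1,s_2$ and the other with $t_1,t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (b) fails. By Lemma \ref{small}(1) we may also assume that $d(Y)\ge6$ for all $Y\subseteq X$ with $|Y|\ge2$. The graph $G[X]$ is connected, since each component has at least four boundary edges.

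Attach the outer ends of $s_1,s_2,u$ to a root $p$, and those of $t_1,t_2,v$ to a root $q$. We claim that a linkage exists. A partition of $X$ that must carry three strands has at least three edges, because (b) fails. One that must carry two has a part incident with only two edges of $\delta(X)$, so it has at least two edges. The claim follows from Menger's Theorem.

By Lemma \ref{meet}, every linkage is parallel to one in which each strand meets another. So it suffices to find a linkage that joins $u$ to $v$. If $|X|=1$ or $G[X]$ is 3-edge-connected, Theorem \ref{okamura} provides one. Otherwise $X$ has a partition $(Y,Y')$ with at most two edges between the parts. Then $d(Y)+d(Y')\le10$, so one part is a single vertex $x$, which is incident with at least two edges of $\delta(X)$. Since (b) fails, up to the symmetries of the statement there are three cases.

Suppose $x$ is incident with $u$ and $v$. Take any linkage and, if necessary, exchange the tails of two strands at $x$.

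Suppose $x$ is incident with $s_1$ and $t_1$. Choose $c\in X\setminus\{x\}$. Every subset of $X$ containing $c$ has four boundary edges other than $s_1,t_1$. So $c$ has edge-disjoint paths to $s_2,t_2,u,v$, and (a) holds.

Suppose $x$ is incident with $s_1$ and $u$. Take a linkage in which each strand meets another. If the strand ending with $v$ begins with $s_2$, exchange its tail with that of a strand it meets. Now the strand ending with $v$ begins with $s_1$ or $u$. After an exchange at $x$ if necessary, it begins with $u$.
\end{proof}

\begin{definition}
Consider a segment of width six in which the edges at each root are divided into three pairs. A \emph{fork} consists of an inner vertex $c$ and seven edge-disjoint trails: three from $p$ to $c$ whose first edges lie in different pairs, one from $c$ to $q$, and three from $p$ to $q$. The segment is \emph{inert} if it has no fork and, in every linkage, two strands that begin with a pair also end with a pair.
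\end{definition}

\begin{theorem}\label{inert}
Every reduced inert segment is a ladder in which each rail begins and ends with a pair.
\end{theorem}

\begin{proof}
Let $G$ be a reduced inert segment. We use induction on the number of edges, and may assume that there is an inner vertex. Two strands beginning in different pairs never meet, for otherwise we could exchange their tails. So $G$ has a predecessor $G'$.

Linkages and forks lift from $G'$ to $G$, and also lift after small sets are identified. By induction, the inner vertices of $G'$ can therefore be partitioned into small sets, called \emph{cells}, whose identification gives a ladder. Name its rails $A,B,C$. Let $V_A$ be the union of the cells on $A$. An \emph{$A$-edge} is an edge of the rail $A$ or an edge inside $V_A$, and similarly for $B$ and $C$. We call every edge between two of $V_A,V_B,V_C$ a rung. Each cell is incident with at most one rung of $G'$. Since $G$ is reduced, a cell with more than one vertex contains an end of $e$, or both ends of some $f_i$.

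\begin{enumerate}[label=(\arabic*),leftmargin=8mm,parsep=5pt]
\item \emph{Let $f$ be an $A$-edge of $G'$, or a new edge or loop with its ends in $V_A$. Then the $A$-edges together with $f$ contain two edge-disjoint $p$--$q$ trails that cover $f$ and all vertices of $V_A$. The same holds for $B$ and $C$.}

We use the parity argument of Jaeger \cite{Jae}. We may assume $V_A\ne\emptyset$. By Lemma \ref{small}(2), $G'[V_A]$ has two edge-disjoint spanning trees. Let $T$ be one that avoids $f$. Take $f$ and all $A$-edges outside $T$, and add edges of $T$ to make every degree even. This graph is connected, and $p,q$ have degree two in it. An Euler tour splits at $p$ and $q$ into the two trails.

\item \emph{Suppose that no $f_i$ is a $B$-edge or a $C$-edge. Then $G$ does not have three edge-disjoint trails, using no $B$-edge or $C$-edge, of which two join $p$ to $q$, while the third has both ends in $V_B\cup V_C$ and meets one of the first two.}

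Let $R$ be the third trail, and $c$ a vertex where it meets another. If both ends of $R$ are in $V_B$, apply (1) to $B$ with $R$ as the new edge. This gives a linkage in which strands from different pairs meet at $c$. The same applies to $V_C$. So $R$ has one end in each. By (1), we can follow one of the two strands of $B$ as far as $R$ and continue along $R$ to $c$, and do the same for $C$. This gives a fork.

\item \emph{If $y$ was split off, we may assume that $f_1$ is an $A$-edge, and that $f_2$ is an $A$-edge or a rung with an end in $V_A$.}

If $f_1$ is an $A$-edge and $f_2$ a $B$-edge, then by (1) strands from different pairs can meet at $y$. Suppose $f_1$ is an $A$-edge and $f_2$ is a rung between $V_B$ and $V_C$. Then (1) routes a strand of $A$ through $y$, and the other two edges at $y$ contradict (2). If both are rungs, we may assume that both have an end in $V_A$. The two edges from $y$ to $V_A$ then act as a new edge in (1), and we get the same contradiction. Up to symmetry, this proves (3).
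\end{enumerate}

If $y$ was split off, add it to $V_A$. If $e$ was deleted, let $A$ be any rail such that $V_A$ contains an end of $e$. We now use the terms $A$-edge and rung in $G$. Call a vertex \emph{plain} if it forms a cell by itself.

\begin{enumerate}[label=(\arabic*),start=4,leftmargin=8mm,parsep=5pt]
\item \emph{At most two rungs of $G$ end at vertices of $V_A$ that are not plain.}

If $e$ lies inside $V_A$, there are at most two larger cells, each with at most one rung. If $e$ has just one end in $V_A$, there is at most one larger cell in $V_A$, and it has at most one rung besides $e$. If $y$ was split off, each $f_i$ accounts for at most one larger cell or for one rung at $y$.

\item \emph{The $A$-edges of $G$ form a doubled path, and each vertex of $V_A$ is incident with at most one rung.}

Partition $V_A$ into as many sets $Z_1,\dots,Z_r$ as possible so that, when each is identified to a vertex, the $A$-edges form the doubled path $p,Z_1,\dots,Z_r,q$. This can be done with $r=1$.

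Suppose some $Z_i$ is incident with at least two rungs. By (4), we can delete rungs at plain vertices of $Z_i$ until exactly two rungs $u,v$ remain there. Every nonempty $Y\subseteq Z_i$ still has $d(Y)\ge4$. Indeed, if $Y$ contains a plain vertex then both strands of $A$ pass through $Y$, and otherwise $\delta(Y)$ is unchanged. Apply Lemma \ref{cross}, with $s_1,s_2$ the $A$-edges entering $Z_i$ and $t_1,t_2$ those leaving it. Outcome (a) contradicts (2), and outcome (b) contradicts the choice of $r$. So each $Z_i$ has at most one rung. It is therefore small, and hence a single vertex.
\end{enumerate}

Any rail not covered by (5) has only plain vertices and has gained no rung. So $G$ consists of three rails and a matching of rungs, and it remains to order the rungs.

If this is impossible, there is a cyclic sequence of rungs $r_1,\dots,r_m$ such that $r_i$ precedes $r_{i+1}$ on some rail $R_i$. Choose it with $m$ least. If $R_i=R_j$ with $i\neq j$, then on this rail $r_i$ precedes $r_{j+1}$ or $r_j$ precedes $r_{i+1}$, and we get a shorter sequence. So the $R_i$ are distinct. From each $R_i$ remove one copy of the subpath between $r_i$ and $r_{i+1}$, and add the rungs $r_1,\dots,r_m$. The result is a linkage in which exactly one strand of $R_i$ moves to $R_{i-1}$. This contradicts inertness.
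\end{proof}

\section{Forbidding $K_5$}\label{k5}

\subsection{Tame caps}\label{statement}

We now supply the definition missing from Theorem \ref{main}.

\begin{definition}
Let $d(X)=6$ and $j\in\{2,3\}$. A partition of $\delta(X)$ into $j$ classes of equal size is a \emph{$j$-pattern} of $X$ if there are distinct terminals $x_1,\dots,x_j\in X$ and edge-disjoint paths as follows:
\begin{itemize}
\item a path in $G[X]$ between each two terminals;
\item for each edge in the $i$th class, a path that starts at $x_i$ and stays in $X$ until it ends with that edge.
\end{itemize}
A partition of $\delta(X)$ into three pairs is a \emph{pairing}. A partition into two triples \emph{crosses} a pairing if each triple contains one edge from every pair.
\end{definition}

Of the ten partitions into triples, four cross any given pairing. If a $K_5$ immersion has exactly two terminals in $X$, then six of its paths use one edge of $\delta(X)$ each, and the other paths use none. This gives the following.

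\begin{observation}\label{glue}
Let $d(X)=6$. There is a $K_5$ immersion with exactly two terminals in $X$ if and only if some $2$-pattern of $X$ crosses some $3$-pattern of $V\setminus X$.
\end{observation}

\begin{definition}
Let $\pi$ be a pairing of $\delta(X)$. The set $X$ is \emph{tame} for $\pi$ if
\begin{enumerate}[label=(T\arabic*)]
\item no 2-pattern of $X$ crosses $\pi$,
\item $X$ has no 3-pattern other than $\pi$, and
\item $G.(V\setminus X)\nsucc K_5$.
\end{enumerate}
A cap is \emph{tame} if it is tame for the pairing given by the rails.
\end{definition}

\subsection{Proof of the `if' direction}

Let $G$ be any capped ladder with tame caps $U,W$. The order of the rungs gives a chain $U=Y_0\subset\dots\subset Y_n=V\setminus W$ with two properties. Each difference $Y_i\setminus Y_{i-1}$ is a vertex of degree four or the two ends of a rung. Each $\delta(Y_i)$ consists of one pair of edges from every rail. Call this pairing $\pi_i$.

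We show by induction that $Y_i$ satisfies (T1) and (T2) for $\pi_i$. Let $D=Y_i\setminus Y_{i-1}$, and consider a pattern of $Y_i$ with its paths.

Suppose no terminal is in $D$. Then all edges of $\delta(Y_{i-1})$ and $\delta(Y_i)$ are used, so by parity no rung in $D$ is used. Each path therefore stays on its rail in $D$. The pattern thus comes from a pattern of $Y_{i-1}$ by a bijection that takes $\pi_{i-1}$ to $\pi_i$, and we are done by induction.

Now suppose $x\in D$ is a terminal. It is an end of four paths and has degree at most five, so no path passes through it. Hence the pair of $\pi_i$ at $x$ lies in the class of $x$. It follows that a 2-pattern does not cross $\pi_i$, and that a 3-pattern with two terminals in $D$ equals $\pi_i$.

There remains a 3-pattern whose other two terminals are in $Y_{i-1}$. Its paths induce a 2-pattern of $Y_{i-1}$. The pair entering $x$ is used by the paths from these two terminals to $x$, so it is divided between the triples. By (T1) for $Y_{i-1}$, each triple contains one of the other two pairs. The four paths at $x$ use its four rail edges, so no rung in $D$ is used. Hence the 3-pattern is $\pi_i$, and the induction is complete.

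By symmetry, $V\setminus Y_i$ also satisfies (T1) and (T2) for $\pi_i$. Suppose $G\succ K_5$. By (T3), each cap has at most three terminals. So the first $Y_i$ with at least two terminals exists, and it has two or three. This contradicts Observation \ref{glue}. \qed

\subsection{Six edge cuts}

\begin{lemma}\label{full}
Suppose $G\nsucc K_5$ and $\pi$ is a $3$-pattern of $X$. Then $V\setminus X$ is tame for $\pi$.
\end{lemma}

\begin{proof}
A partition into triples that does not cross $\pi$ arises by distributing one pair of $\pi$ between the other two. By joining up the paths at the terminal of that pair, we see that every such partition is a 2-pattern of $X$.

Condition (T1) follows from Observation \ref{glue}. For (T2), let $\pi'\ne\pi$ be a pairing. Some pair of $\pi$ is not a pair of $\pi'$, and it extends to a triple with one edge from each pair of $\pi'$. So a 2-pattern of $X$ crosses $\pi'$, and $\pi'$ is not a 3-pattern of $V\setminus X$.

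For (T3), suppose $G.X\succ K_5$, and let $w$ be the identified vertex. Suppose first that $w$ is a terminal. Let $g,g'$ be the two edges at $w$ that are not on its four paths. Choose a partition into triples that does not cross $\pi$ and has $g,g'$ in one triple. It is a 2-pattern, say with terminals $x_1,x_2$, where $g,g'$ are in the class of $x_1$. We can join $g$ to $g'$ through $x_1$, and lead the other four edges to $x_2$.

If $w$ is not a terminal, extend the pairs of edges used by paths through $w$ to a pairing $\mu$. Since $4+4<10$, some partition into triples crosses neither $\pi$ nor $\mu$. The paths of this 2-pattern join up all three pairs of $\mu$. In both cases $G\succ K_5$, a contradiction.
\end{proof}

\subsection{Large sets}

A \emph{tree-cut decomposition} of $G$ is a tree $T$ with a partition of $V$ into possibly empty bags indexed by $V(T)$. Each edge of $T$ determines a cut of $G$, and the \emph{adhesion} is the largest size of these cuts. The \emph{torso} at $t$ is obtained by identifying, for each component of $T-t$, the union of its bags to one vertex.

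\begin{theorem}[Liu \cite{Liu}]\label{liu}
There are integers $\eta,\xi$ such that every graph with no edge-cut of size three and no $K_5$ immersion has a tree-cut decomposition of adhesion at most $\eta$ with the following property. From each torso one can delete at most $\xi$ edges so that fewer than five vertices have degree at least four.
\end{theorem}

Steps (1)--(3) of the next proof are a standard type of argument; compare \cite{OOT} and the ring-decompositions of Ding and Qualls \cite{DQ}.

\begin{lemma}\label{large}
There is an integer $N$ with the following property. Let $G$ be basic with $G\nsucc K_5$, and let $U\subseteq V$ satisfy $|U|\ge N$ and $d(U)\le6$. Then there are disjoint sets $X',X''\subseteq U$, each with at least two vertices, such that
\begin{enumerate}[label=(\roman*)]
\item some set $Y$ with $d(Y)=6$ contains $X'$ and avoids $X''$, and
\item every set $Y$ with $d(Y)=6$ that contains one of $X',X''$ and avoids the other has a $3$-pattern.
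\end{enumerate}
\end{lemma}

\begin{proof}
We call a sequence \emph{long} if its length can be made as large as we wish by the choice of $N$.

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,parsep=5pt]
\item \emph{There is a long strictly increasing chain of sets $Y\subseteq U$ with $d(Y)\le\eta+6$.}

Take the decomposition of Theorem \ref{liu}. In a torso, every vertex that is not isolated has degree at least four, so there are at most $c=2\xi+4$ such vertices. Root the tree, and let $V_t$ be the union of the bags at and below $t$. Then $V_t$ is divided into at most $c$ nonempty parts, each a vertex of the bag or the set $V_{t'}$ of a child. Start at the root and repeatedly pass to a part containing the most vertices of $U$. We meet at least $\log_c|U|$ distinct sets $V_t\cap U$, and each has $d(V_t\cap U)\le\eta+6$.

\item \emph{For some $s\le\eta+6$ there is a long chain $Y_0\subset\dots\subset Y_n\subseteq U$ with every $d(Y_i)=s$, and with $s$ edge-disjoint paths from $Y_0$ to $V\setminus Y_n$.}

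Given a long chain of sets with $d\le s$, divide it into many long disjoint intervals. Suppose that for each interval, some set between its first and last members has $d<s$. These sets form a long chain with $d\le s-1$, and we repeat the argument. After boundedly many repetitions we find an interval with no such set, and Menger's Theorem gives the paths.

\item \emph{There are $a\ge3$ and a long sequence of disjoint sets $X_0,X_1,\ldots\subseteq U$, each inducing a connected graph, with $a$ edge-disjoint paths running through them in order. Apart from the first and last sets, each $\delta(X_i)$ consists of $a$ edges to $X_{i-1}$ and $a$ edges to $X_{i+1}$.}

Each path from (2) uses exactly one edge of each $\delta(Y_i)$. So for $i<j$ it visits at most one component of $G[Y_j\setminus Y_i]$, and every edge leaving such a component is on one of the paths. Colour the pair $\{i,j\}$ with the family of sets of paths that visit the individual components. By Ramsey's Theorem we may assume that all pairs have the same colour. Fix a member of this family, consisting of $a$ paths say, and take the components it visits in the successive differences. Finally, $2a=d(X_1\cup X_2)\ge6$.
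\end{enumerate}

Regard each $X_i$ other than the first and last as the set of inner vertices of a segment of width $a$, and reroute the strands in it by Lemma \ref{meet}. Since $a$ is bounded, many $X_i$ have the same outcome with the same strands $S_1,S_2,\dots$. After merging consecutive sets and discarding some at the ends, we may assume that the sequence is $X_0,\dots,X_{19}$, that each $X_i$ has at least two vertices, and that this outcome occurs within each of $X_1,\dots,X_{18}$. Put $r=3$ for outcome (a) and $r=4$ for outcome (b). Call $S_1,\dots,S_r$ \emph{active} and the other $a-r$ strands \emph{passive}.

\begin{enumerate}[label=(\arabic*),start=4,leftmargin=8mm,parsep=5pt]
\item \emph{Let $3\le k\le m\le l\le15$ with $k<l$, and let $h\le3$. Choose $h$ active edges from $X_k$ to $X_{k+1}$ and call their ends in $X_k$ sources. Choose $h$ active edges from $X_l$ to $X_{l+1}$ and call their ends in $X_{l+1}$ sinks. Form $G'$ by deleting every edge with an end in $X_{k+1}\cup\dots\cup X_l$ that is not on a passive strand. Then either $G'$ has $h$ edge-disjoint paths matching the sources to the sinks, or some set $Y$ with $d_G(Y)\le h+r-1$ contains $X_k,\dots,X_m$ and avoids $X_{m+1},\dots,X_{l+1}$.}

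Sources and sinks are counted with multiplicity. If the paths do not exist, Menger's Theorem gives a set $Z$ with
\[
d_{G'}(Z)+\#\{\text{sources outside }Z\}+\#\{\text{sinks in }Z\}\le h-1\le2 .
\]
One of the connected sets $X_{k-2},X_{k-1},X_k$, say $X_i$, is not divided by $Z$. The strands join the sources to $X_i$ by $h$ edge-disjoint trails of $G'$, so $X_i\subseteq Z$. Similarly some $X_j$ with $l+1\le j\le l+3$ avoids $Z$.

Let $M=X_i\cup\dots\cup X_j$. The passive strands contain at least $a-r$ edges of $\delta_{G'}(Z)$ inside $M$. So at most $h-1-(a-r)$ edges of $\delta_G(Z)$ are not inside $M$. Put $Y=(Z\setminus M)\cup X_i\cup\dots\cup X_m$. Its boundary consists of those edges and the $a$ edges from $X_m$ to $X_{m+1}$. This proves (4).
\end{enumerate}

Let $X'=X_4\cup\dots\cup X_9$ and $X''=X_{10}\cup\dots\cup X_{15}$.

\begin{enumerate}[label=(\arabic*),start=5,leftmargin=8mm,parsep=5pt]
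\item \emph{We have $r=4$, and (i) holds.}

We first find edge-disjoint trails $Q_1,Q_2,Q_3$ from $X_3$ to $X_{16}$, using no passive edge, and distinct vertices $v_1,\dots,v_6$ such that $Q_2$ passes through all the $v_i$, $Q_1$ through $v_1,v_3,v_5$, and $Q_3$ through $v_2,v_4,v_6$, in order. If $r=3$, take $S_1,S_2,S_3$. If $r=4$, take $Q_1=S_1$ and $Q_3=S_4$. Let $Q_2$ start on $S_2$ and move back and forth between $S_2$ and $S_3$ along the connectors in $X_5,X_7,\dots,X_{13}$. The $v_i$ are then found in $X_4,X_6,\dots,X_{14}$.

These trails join all pairs among $v_1,\dots,v_5$ except $v_1v_4$, $v_1v_5$ and $v_2v_5$. Apply (4) to their first and last edges, with $(k,m,l)=(3,9,15)$ and $h=3$. Suppose the three paths exist. Continue $Q_1,Q_2,Q_3$ from $v_5,v_5,v_4$, return along these paths, and follow the initial parts of the $Q_i$. We arrive at $v_1,v_1,v_2$ in some order. If $v_4$ is led to $v_2$, exchange the tails of $Q_2$ and $Q_3$ at $v_6$. This gives a $K_5$ immersion, a contradiction.

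So (4) gives a set $Y$ containing $X'$ and avoiding $X''$, with $6\le d(Y)\le r+2$.

\item \emph{Statement (ii) holds.}

By symmetry we may assume that $Y$ contains $X'$ and avoids $X''$. Apply (4) to the edges of $S_1,S_2$, with $k=4$, $m=l=9$ and $h=2$. Since $h+r-1=5$, the two paths exist. They leave $Y$ by the two edges of $\delta(Y)$ other than the four active edges from $X_9$ to $X_{10}$.

Choose $x_1\in X_5$ and $x_2\in X_9$ on both $S_1$ and $S_2$, and choose $x_3\in X_9$ on both $S_3$ and $S_4$. Following $S_1,S_2$ backwards from $x_1$, and then the two paths, joins $x_1$ to two edges of $\delta(Y)$. Following the active strands forwards joins $x_2$ and $x_3$ to two edges each.

Join $x_1$ to $x_2$ along $S_1$. To join $x_1$ to $x_3$, follow $S_2$, cross to $S_3$ by the connector in $X_6$, and change to $S_4$ in $X_7$. To join $x_2$ to $x_3$, follow $S_2$ backwards, cross by the connector in $X_8$, and follow $S_3$ forwards. All these trails are edge-disjoint, so $Y$ has a 3-pattern. \qedhere
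\end{enumerate}
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of the `only if' direction of Theorem \ref{main}]
Take $N$ from Lemma \ref{large}, and let $G$ be basic with $|V|\ge N$ and $G\nsucc K_5$. Applied to $V$, the lemma gives a set $Y$ such that both $Y$ and $V\setminus Y$ have 3-patterns. So we may choose disjoint sets $U,W$, with 3-patterns $\pi_U,\pi_W$, such that $|U|+|W|$ is minimum.

Suppose $|U|\ge N$, and apply Lemma \ref{large} to $U$ to obtain $X',X''$ and $Y$. We have $|V\setminus U|\ge|W|\ge3$. After possibly complementing $Y$ and exchanging $X'$ with $X''$, we may therefore assume that at least two vertices lie outside $U\cup Y$. Then
\[
6\le d(U\cap Y)\le d(U)+d(Y)-d(U\cup Y)\le 6 .
\]
So $U\cap Y$ has a 3-pattern, by (ii). It avoids $X''$, so it is smaller than $U$, a contradiction. Thus $|U|<N$, and similarly $|W|<N$.

Identify $U$ to $p$ and $W$ to $q$. Since $G$ is basic, the result is a reduced segment of width six. Pair the edges at its roots by $\pi_U$ and $\pi_W$. Every linkage carries $\pi_W$ to a 3-pattern of $V\setminus U$, and by Lemma \ref{full} this pattern is $\pi_U$. A fork at $c$ would give a $K_5$ immersion in $G.W$, whose terminals are $c$, $q$ and the three terminals of $\pi_U$. Lemma \ref{full} excludes this too.

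So the segment is inert, and by Theorem \ref{inert} it is a ladder whose rails give the pairings $\pi_U$ and $\pi_W$. As $\pi_U$ is a 3-pattern of $V\setminus U$, Lemma \ref{full} shows that the cap $U$ is tame. The same holds for $W$.
\end{proof}

\subsection{Corollaries of the main theorem}

Combining Theorem \ref{main} with the discussion of edge-sums in the introduction gives the global statement.

\begin{corollary}
A $4$-edge-connected graph has no $K_5$ immersion if and only if it can be built by $4$- and $5$-edge-sums from
\begin{itemize}
\item graphs with fewer than $N$ vertices and no $K_5$ immersion, and
\item capped ladders whose caps are tame and have fewer than $N$ vertices each.
\end{itemize}
\end{corollary}

We also obtain the exact internal connectivity that forces $K_5$ in large graphs.

\begin{corollary}
Every $4$-edge-connected, internally $7$-edge-connected graph with at least $N$ vertices immerses $K_5$. With $6$ in place of $7$, this fails for every value of $N$.
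\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{large}(i). For the second, take a ladder in which every inner vertex is on a rung. Its caps are single vertices, so it has no $K_5$ immersion. A cut separating the roots has at least six edges. A set of inner vertices has at least eight boundary edges if it forms two or more intervals of the rails, and has $4+m$ if it forms one interval with $m$ vertices. So the ladder is basic.
\end{proof}

\subsection{Eulerian graphs}

Here the small graphs can be determined as well, using the following special case of a theorem on flows with five terminals.

\begin{theorem}[Karzanov \cite{Kar}]\label{karzanov}
Let $T$ be a set of five vertices in an Eulerian graph $G$. There is a $K_5$ immersion with terminals $T$ if and only if every map $\phi:V(G)\to V(K_{2,3})$ satisfies
\[
\sum_{xy\in E(G)}\operatorname{dist}(\phi(x),\phi(y))\ \ge\sum_{\{x,y\}\subseteq T}\operatorname{dist}(\phi(x),\phi(y)).
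\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{euler}]
For the doubled $K_{2,3}$ and the identity map, the two sides of the inequality are $12$ and $14$. So this graph has no $K_5$ immersion. Summands of Eulerian graphs are Eulerian. It therefore remains to show that a basic Eulerian graph $G$ with $|V|\ge5$ and $G\nsucc K_5$ is the doubled $K_{2,3}$.

Let $T$ be any five vertices, and let $\phi$ violate the inequality. Suppose $\phi(T)$ misses a vertex of $K_{2,3}$. Folding that vertex onto another with the same neighbours does not increase the left side, and leaves the right side unchanged. The image now lies in $C_4$ or $K_{1,3}$, whose metrics are sums of cut metrics. So some cut has fewer edges than the number of pairs of $T$ it separates. This is impossible in a basic graph.

Thus $\phi$ is a bijection on $T$. Let $A_1,A_2$ and $B_1,B_2,B_3$ be the preimages of the vertices on the two sides of $K_{2,3}$, and write $e(\cdot,\cdot)$ for the number of edges between two sets. The violation reads
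\[
d(B_1)+d(B_2)+d(B_3)+2e(A_1,A_2)<14 .
\]
All cuts are even, so $e(A_1,A_2)=0$ and each $B_i$ is a single vertex $b_i$ of degree four. For all $i$ and $k$,
\[
6\le d(A_k\cup\{b_i\})=d(A_k)+4-2e(b_i,A_k).
\]
Summing over $i$ gives $d(A_k)\ge6$. Since $d(A_1)+d(A_2)\le12$, equality holds throughout, and $e(b_i,A_k)=2$. In particular, any five vertices consist of three pairwise nonadjacent vertices of degree four and two further vertices that are not adjacent to each other.

It follows that no vertex has four neighbours, and that at most two vertices have degree above four. Each vertex $b$ of degree four therefore has two parallel edges to some $x$, and $d(x)\ge d(\{b,x\})\ge6$. A single vertex cannot serve as $x$ for all the others, so there are exactly two vertices $x,x'$ of degree above four.

Now let $T$ consist of $x,x'$ and any three other vertices. By the above, the vertices other than $x,x'$ are pairwise nonadjacent, and each has two edges to $x$ and two to $x'$. As $x$ has at most three neighbours, $G$ is the doubled $K_{2,3}$.
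\end{proof}

\end{document}
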